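\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\lf}{\lfloor}
\newcommand{\rf}{\rfloor}
\DeclareMathOperator*{\Av}{Av}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{remark}[lem]{Remark}
\newtheorem{assum}{Assumption}
\numberwithin{equation}{section}

\title[A short proof of the variational formula in FPP]
{A short proof of the variational formula for upper tail large deviations in first-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study first-passage percolation on $\Z^d$, $d\ge2$, with i.i.d.\ weights satisfying $\log\P(\tau_e>t)\sim-\alpha t^r$ for some $0<r\le d$. Cosco and Nakajima expressed the upper tail large deviations of the passage time through the discrete $r$-capacity. We give a short proof of their formula which covers $r\le1$, $1<r<d$ and $r=d$, in every direction, by a single argument. We average the triangle inequality over one face of a box, and we show that the capacity is asymptotically unchanged when its boundary condition is imposed only on average over that face. This deterministic fact replaces both the induction on the dimension and the sharp asymptotics of the critical capacity on which the original proof relies.
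\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}

First-passage percolation (FPP), which goes back to Hammersley and Welsh \cite{HW65}, is the study of the distance obtained by giving random lengths to the edges of a lattice. The book \cite{ADH} surveys the subject.

Let $d\ge2$, and let $(\tau_e)$ be i.i.d.\ non-negative random variables indexed by the nearest-neighbor edges of $\Z^d$. For $x,y\in\R^d$, the \emph{first passage time} is
\[
\T(x,y)=\inf_{\gamma:\lf x\rf\to\lf y\rf}\ \sum_{e\in\gamma}\tau_e ,
\]
where $\gamma$ ranges over lattice paths and integer parts are taken coordinatewise. It satisfies the triangle inequality. When $\E\tau_e<\infty$, the subadditive ergodic theorem gives, for each $x\in\R^d$, a \emph{time constant} $\mu(x)\in[0,\infty)$ with
\begin{equation}\label{eq:lln}
n^{-1}\T(0,nx)\longrightarrow\mu(x)\quad\text{in }L^1;
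\end{equation}
see \cite{King73} and \cite[Chapter 2]{ADH}.

Our subject is the probability that $\T(0,nx)$ exceeds $(\mu(x)+\xi)n$ for a fixed $\xi>0$, under the following hypothesis.

\begin{assum}\label{assum}
For some $\alpha>0$ and $r\in(0,d]$,
\[
\lim_{t\to\infty}t^{-r}\log\P(\tau_e>t)=-\alpha .
\]
\end{assum}

This holds in particular if $\beta_1e^{-\alpha t^r}\le\P(\tau_e>t)\le\beta_2e^{-\alpha t^r}$ with $\beta_1,\beta_2>0$, which is the condition under which Cosco and Nakajima \cite{CN} determined the decay rate. The purpose of this paper is to give a simpler proof of their result. Besides \eqref{eq:lln}, the only theorem that the proof quotes is Hoeffding's inequality.

\subsection{Main results}

Let $D_n=[-n,n]^d\cap\Z^d$, let $\partial D_n=\{u\in\Z^d:|u|_\infty=n\}$, and let $E_n$ be the set of edges with both ends in $D_n$. The \emph{discrete $r$-capacity} is
\[
\lambda_{d,r}(n)=\inf\Big\{\sum_{\{u,w\}\in E_n}|f(u)-f(w)|^r\ \Big|\ f:D_n\to\R,\ f(0)=0,\ f\ge1\text{ on }\partial D_n\Big\}.
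\]
It is non-increasing in $n$, and its limit is denoted by $\lambda_{d,r}$. Put $\theta_r=\min(1,2^{1-r})$.

\begin{thm}[Cosco--Nakajima]\label{thm:main}
Under Assumption \ref{assum}, for every $x\in\R^d\setminus\{0\}$ and $\xi>0$,
\[
\lim_{n\to\infty}\frac{1}{n^r\lambda_{d,r}(n)}\log\P\big(\T(0,nx)>(\mu(x)+\xi)n\big)=-\alpha\,\theta_r\,\xi^r .
\]
The same is true with $\ge$ in place of $>$.
\end{thm}

We shall see that $\lambda_{d,r}(n)=2d$ for $r\le1$, that $\lambda_{d,r}>0$ for $r<d$, and that $\lambda_{d,d}(n)$ is of order $(\log n)^{1-d}$. Theorem \ref{thm:main} therefore contains the following three statements, which are Theorems 1.1, 1.5 and 1.6 of \cite{CN}.

\begin{cor}\label{cor:main}
Let $P_n$ be either of the probabilities in Theorem \ref{thm:main}.
\begin{enumerate}
\item[(i)] If $r\le1$, then $n^{-r}\log P_n\to-2d\alpha\xi^r$.
\item[(ii)] If $1<r<d$, then $n^{-r}\log P_n\to-\alpha2^{1-r}\lambda_{d,r}\,\xi^r$.
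\item[(iii)] If $r=d$, then $(n^d\lambda_{d,d}(n))^{-1}\log P_n\to-\alpha2^{1-d}\xi^d$.
\end{enumerate}
\end{cor}

\begin{remark}
Cosco, Nakajima and Schweiger \cite{CNS} proved that $(\log n)^{d-1}\lambda_{d,d}(n)$ converges to an explicit constant. Substituting this in (iii) gives \cite[Corollary 1.9]{CN}. Our proofs do not use \cite{CNS}.
\end{remark}

\subsection{Related works and discussion}

For bounded weights, Kesten \cite{Kes86} showed that the upper tail decays at speed $n^d$. The existence of a rate function at that speed was established, under regularity assumptions, by Basu, Ganguly and Sly \cite{BGS}; see also Verges \cite{Ver}. Cranston, Gauthier and Mountford \cite{CGM09} found that unbounded weights can lower the speed. The case $r\le1$ of Theorem \ref{thm:main} first appeared in work of Nakajima \cite{Nak}, and the full range is due to \cite{CN}. A delay created near an endpoint also governs the upper tail in the frog model \cite{CKN}.

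The difficulty is in the upper bound. By its definition, the capacity controls the time needed to reach \emph{some} point of the boundary of a box around the origin. This random point must then be connected to a fast route towards $nx$. For $r>1$, this is done in \cite{CN} by finding the surface of a cube on which all passage times are small. That step uses large deviation bounds for FPP restricted to $(d-1)$-dimensional cubes, at all scales, which are proved by induction on the dimension \cite[Theorem 1.11]{CN}. The case $r\le1$ has a separate proof, and the case $r=d$ also uses \cite{CNS} to compare capacities at two scales.

The new ingredient here is Theorem \ref{thm:av}. It says that the \emph{average} time from the origin to the points of a face obeys the same bound as the minimal time to the boundary, up to a factor $1+o(1)$. With $z=\lf nx\rf$, it then suffices to average
\[
\T(0,z)\le\T(0,v)+\T(v,z+v)+\T(z+v,z)
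\]
over the points $v$ of that face. The middle term is controlled by a large sum of local random variables, and no paths have to be made to meet. The comparison of capacities at two scales is a special case of the same theorem.

The other ingredients are known. The strategy for the lower bound, the size of the boxes, and the exponential moment bound for $\sum\tau_e^r$ near the endpoints are adapted from \cite{CN}. Averaging over straight lines is used in \cite[Section 5]{CN}, following ideas of \cite{CGM09}, to find the order of the capacity. It is an instance of the method of random paths \cite{LP16}, and a lattice form of the potential estimate \cite[Lemma 7.16]{GT}. We make it sharp by starting the lines at a well-chosen point far from the origin, selected by a pigeonhole argument of a kind common in the calculus of variations. The block argument of Appendix \ref{app} follows Kesten \cite{Kes86} and Chow and Zhang \cite[Lemma 3.1]{CZ03}; compare \cite[Lemma 4.1]{CN}. We do not address the further results of \cite{CN} on restricted passage times, localization, slowly varying tails, or $r>d$.

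\subsection{Notation and terminology}

\begin{itemize}
\item For $u\in\R^d$ we write $|u|=|u|_\infty$. The translates of $D_k$ and $E_k$ by $y\in\Z^d$ are $D_k(y)$ and $E_k(y)$.
\item $F_L=\{v\in D_L:v_1=L\}$ is a face of $D_L$, and $\Av_{v\in F_L}f(v)=|F_L|^{-1}\sum_{v\in F_L}f(v)$.
\item For an edge $e=\{u,w\}$ we put $|e-y|=\max(|u-y|,|w-y|)\ge1$. At most $Ck^{d-1}$ edges satisfy $|e-y|=k$.
\item We put $\nabla f(e)=|f(u)-f(w)|$ and $\|\nabla f\|_{r,E}=(\sum_{e\in E}\nabla f(e)^r)^{1/r}$. This quantity is non-increasing in $r\in(0,\infty)$.
\item $\T(A,B)=\min_{u\in A,w\in B}\T(u,w)$ for finite $A,B\subset\Z^d$, and $\T_D$ is the first passage time over paths contained in $D$.
\item We abbreviate $\lambda(n)=\lambda_{d,r}(n)$, $\mu=\mu(x)$, $z=\lf nx\rf$ and $\rho=\min(r,1)$. After a permutation of the coordinates, we assume $x_1\ne0$.
\item Constants $c,C>0$ may change from line to line. They may depend on $d$, $x$, $\e$ and the law of $\tau_e$, but not on $n$, $\ell$, $L$ or $f$.
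\end{itemize}
Assumption \ref{assum} is used in the following form: for each $\e\in(0,\alpha)$ there is $\beta\in(0,1]$ such that
\begin{equation}\label{eq:tail}
\E e^{(\alpha-\e)\tau_e^r}<\infty\qquad\text{and}\qquad\P(\tau_e\ge t)\ge\beta e^{-(\alpha+\e)t^r}\quad\text{for all }t\ge0.
\end{equation}

\section{Preliminaries on $\lambda_{d,r}(n)$}

\subsection{Elementary properties}

Truncating $f$ to $[0,1]$ does not increase its gradient. Hence $\lambda(n)$ is attained by a function equal to $1$ on $\partial D_n$, and $\lambda(n)>0$. Extending this function by $1$ shows that $\lambda$ is non-increasing. The function $\mathbf 1_{\{u\ne0\}}$ gives $\lambda(n)\le2d$. For $r\le1$ equality holds, because along each of the $2d$ coordinate half-axes an admissible $f$ has $\sum\nabla f(e)^r\ge(\sum\nabla f(e))^r\ge1$.

By homogeneity, every $f:D_k\to\R$ with $f(0)=0$ satisfies
\begin{equation}\label{eq:min}
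\min_{v\in\partial D_k}f(v)\le\lambda(k)^{-1/r}\|\nabla f\|_{r,E_k}.
\end{equation}

\subsection{Asymptotics and an averaged boundary condition}

The next two results are deterministic and are proved in Section \ref{sec:cap}. The first is contained in \cite[Theorem 2.2]{CN}. The second allows us to replace the minimum in \eqref{eq:min} by an average.

\begin{thm}\label{thm:order}
If $0<r<d$, then $\lambda_{d,r}>0$. If $r=d$, then $c\le(\log n)^{d-1}\lambda(n)\le C$ for all $n\ge2$.
\end{thm}

\begin{thm}\label{thm:av}
Let $0<r\le d$, and let $\ell=\ell(n)$ and $L=L(n)$ be integers with $\ell\to\infty$ and $L\ge2\ell$. If $r=d$, suppose also that $\log L\sim\log\ell$. Then there is a sequence $\delta_n\to0$ such that, for large $n$, every $f:D_L\to\R$ with $f(0)=0$ satisfies
\begin{equation}\label{eq:av}
\Av_{v\in F_L}f(v)\le(1+\delta_n)\,\lambda(\ell)^{-1/r}\|\nabla f\|_{r,E_L}.
\end{equation}
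In particular, $\lambda(\ell)\sim\lambda(L)$.
\end{thm}

\subsection{The size of the boxes}

Let $s_n=n^r\lambda(n)$. In Sections \ref{sec:lower} and \ref{sec:upper} we take, for a fixed $a$ in the indicated range,
\[
\ell=\begin{cases}
\lceil n^a\rceil,\quad \max\big(0,\frac{r-1}{d-1}\big)<a<\frac rd,&\text{if }r<d,\\[1mm]
\lceil n/(\log n)^a\rceil,\quad 1-\frac1d<a<1,&\text{if }r=d.
\end{cases}
\]
By Theorem \ref{thm:order}, $s_n$ is of order $n^r$ in the first case and $n^d(\log n)^{1-d}$ in the second. Comparing exponents gives
\begin{equation}\label{eq:scale}
\ell^d=o(s_n),\qquad s_n=o\big((n\ell^{d-1})^\rho\big),\qquad \ell(\log n)^{1/r}=o(n).
\end{equation}
Theorem \ref{thm:av} with $L=n$ gives $\lambda(\ell)\sim\lambda(n)$. We always take $n$ so large that $D_{2\ell}$ and $D_{2\ell}(z)$ are disjoint, and we fix $0<\e<\min(\alpha,\xi)$.

\section{The lower bound}\label{sec:lower}

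We force a total delay $t=(\xi+2\e)n$ near the endpoints. Split it as $(t_1,t_2)=(t,0)$ if $r\le1$, and as $(t_1,t_2)=(t/2,t/2)$ if $r>1$. In both cases $t_1^r+t_2^r=\theta_rt^r$. Let $\phi$ attain $\lambda(\ell)$, and define
\begin{align*}
H&=\{\tau_e\ge t_1\nabla\phi(e)\text{ and }\tau_{z+e}\ge t_2\nabla\phi(e)\text{ for all }e\in E_\ell\},\\
G&=\{\T(D_\ell,D_\ell(z))\ge(\mu-\e)n\}.
\end{align*}
On $H$, a path from $0$ to $z$ spends time at least $t_1$ before its first visit to $\partial D_\ell$, and at least $t_2$ after its last visit to $z+\partial D_\ell$. In between, it joins the two boxes. Hence $\T(0,z)>(\mu+\xi)n$ on $H\cap G$.

Any path joining the two boxes contains one that joins them without using an edge of either box. So $G$ is independent of $H$. By \eqref{eq:tail},
\[
\P(H)\ge\beta^{2|E_\ell|}\exp\big(-(\alpha+\e)\theta_rt^r\lambda(\ell)\big).
\]

To estimate $\P(G)$, let $\tau_{\max}$ be the largest weight in $E_\ell\cup E_\ell(z)$. Then
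\[
\T(0,z)\le\T(D_\ell,D_\ell(z))+2d\ell\,\tau_{\max}.
\]
By \eqref{eq:tail} and a union bound, $\tau_{\max}\le C(\log n)^{1/r}$ with probability tending to $1$. Thus \eqref{eq:lln} and \eqref{eq:scale} give $\P(G)\to1$.

Since $|E_\ell|=o(s_n)$ and $\lambda(\ell)\sim\lambda(n)$, we obtain
\[
\liminf_{n\to\infty}\frac1{s_n}\log\P\big(\T(0,z)>(\mu+\xi)n\big)\ge-(\alpha+\e)\theta_r(\xi+2\e)^r .
\]
Letting $\e\to0$ proves the lower bound in Theorem \ref{thm:main}.

\section{The upper bound}\label{sec:upper}

For $L\ge1$, define
\[
U=\Av_{v\in F_L}\T(0,v),\qquad W=\Av_{v\in F_L}\T(v,z+v),\qquad U'=\Av_{v\in F_L}\T(z,z+v).
\]
The triangle inequality gives $\T(0,z)\le U+W+U'$. The next lemma, proved in Appendix \ref{app}, shows that $W$ is too concentrated to produce the deviation.

\begin{lem}\label{lem:bulk}
There are $c,C>0$ and $n_0$ such that, for all $n\ge n_0$ and $L\ge1$,
\[
\P\big(W>(\mu+\e)n\big)\le C\exp\big(-c(nL^{d-1})^\rho\big).
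\]
\end{lem}

Take $L=2\ell$. The function $f=\T(0,\cdot)$ satisfies $f(0)=0$ and $\nabla f(e)\le\tau_e$. By Theorem \ref{thm:av} and $\lambda(\ell)\ge\lambda(n)$, for large $n$ and every configuration of weights,
\[
\lambda(n)\,U^r\le(1+\e)\sum_{e\in E_L}\tau_e^r .
\]
The same holds for $U'$, with $E_L(z)$ in place of $E_L$.

Suppose that $\T(0,z)\ge(\mu+\xi)n$ and $W\le(\mu+\e)n$. Then $U+U'\ge(\xi-\e)n$. Moreover $U^r+(U')^r\ge\theta_r(U+U')^r$, by subadditivity of $t\mapsto t^r$ if $r\le1$ and by convexity if $r>1$. Therefore
\[
\sum_{e\in E_L\cup E_L(z)}\tau_e^r\ge\kappa s_n,\qquad\text{where }\kappa=\frac{\theta_r(\xi-\e)^r}{1+\e}.
\]
The exponential Markov inequality and Lemma \ref{lem:bulk} now give
\[
\P\big(\T(0,z)\ge(\mu+\xi)n\big)\le\big(\E e^{(\alpha-\e)\tau_e^r}\big)^{2|E_L|}e^{-(\alpha-\e)\kappa s_n}+Ce^{-c(nL^{d-1})^\rho}.
\]
By \eqref{eq:tail} and \eqref{eq:scale}, the first factor on the right is $e^{o(s_n)}$ and the last term is negligible. Hence
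\[
\limsup_{n\to\infty}\frac1{s_n}\log\P\big(\T(0,z)\ge(\mu+\xi)n\big)\le-(\alpha-\e)\kappa .
\]
Letting $\e\to0$ completes the proof of Theorem \ref{thm:main}.\qed

\section{Proofs of Theorems \ref{thm:order} and \ref{thm:av}}\label{sec:cap}

\subsection{Averaging over straight lines}

Let $p=\max(r,3/2)$ and $q=p/(p-1)$, and put
\[
\sigma(i,j)=\Big(\sum_{i<k\le j}k^{-(d-1)/(p-1)}\Big)^{1/q}.
\]
If $r<d$, then $p<d$ and the series converges. If $r=d$, it is the harmonic series, and $d/q=d-1$.

\begin{lem}\label{lem:lines}
Let $y\in D_L$ with $|y|\le L/2$, and let $m$ be an integer with $0\le m\le L/2$. For every $f:D_L\to\R$,
\[
\Av_{v\in F_L}f(v)\le f(y)+C\sigma(0,m)\|\nabla f\|_{r,E_m(y)}+C\sigma(m,2L)\|\nabla f\|_{r,E_L}.
\]
\end{lem}

\begin{proof}
For $v\in F_L$, follow the point $y+t(v-y)$, $0\le t\le1$, rounding each coordinate to the nearest integer and carrying out simultaneous jumps one at a time. This produces a self-avoiding path $\gamma_v\subset D_L$ from $y$ to $v$, whose vertices are within distance $1/2$ of the segment.

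Suppose that $\gamma_v$ and $\gamma_{v'}$ both visit a vertex $w$ with $|w-y|=k\ge1$. Choose $t,t'\in[0,1]$ such that $y+t(v-y)$ and $y+t'(v'-y)$ are within $1/2$ of $w$. Then
\[
|t(v-y)-t'(v'-y)|\le1 .
\]
Since $v_1-y_1=v_1'-y_1\ge L/2$, the first coordinate gives $|t-t'|\le2/L$. Since $|v-y|$ and $|v'-y|$ are at most $3L/2$, we get
\[
t\,|v-v'|\le1+|t-t'|\,|v'-y|\le4\qquad\text{and}\qquad t\ge\frac{k-1/2}{3L/2}\ge\frac k{3L}.
\]
Hence $|v-v'|\le12L/k$. As $k\le2L$, at most $(14L/k)^{d-1}$ of the $(2L+1)^{d-1}$ paths visit $w$.

Averaging the inequality $f(v)-f(y)\le\sum_{e\in\gamma_v}\nabla f(e)$ over $v$ therefore gives
\[
\Av_{v\in F_L}f(v)\le f(y)+7^{d-1}\sum_{e\in E_L}\frac{\nabla f(e)}{|e-y|^{d-1}} .
\]
Split the sum into the edges with $|e-y|\le m$ and those with $m<|e-y|\le2L$. Apply H\"older's inequality with exponents $p$ and $q$ to each part. The lemma follows from $\|\nabla f\|_{p,E}\le\|\nabla f\|_{r,E}$ and
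\[
\sum_{e:\ i<|e-y|\le j}|e-y|^{-(d-1)q}\le C\sum_{i<k\le j}k^{-(d-1)(q-1)}=C\sigma(i,j)^q.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:order}}

Apply Lemma \ref{lem:lines} with $L=n$, $y=0$ and $m=0$ to a minimizer for $\lambda(n)$. This gives $1\le C\sigma(0,2n)\lambda(n)^{1/r}$, which proves both lower bounds.

For the upper bound when $r=d$, take $f(u)=\log(1+|u|)/\log(1+n)$. If $|e-0|=k$, then $\nabla f(e)\le1/(k\log n)$. Thus
\[
\lambda(n)\le C(\log n)^{-d}\sum_{k=1}^nk^{-1}\le C(\log n)^{1-d}.
\]
This proves the theorem.\qed

\subsection{Proof of Theorem \ref{thm:av}}

Let $J=\lf\log\ell\rf$ and $m=\lf\ell/(3J)\rf$, so that $J,m\to\infty$. For $1\le j\le J$, let $y_j$ minimize $f$ on $\partial D_{3jm}$. Since $3jm\le\ell$, \eqref{eq:min} and the monotonicity of $\lambda$ give
\[
f(y_j)\le\lambda(\ell)^{-1/r}\|\nabla f\|_{r,E_L}\qquad\text{for every }j .
\]
The $J$ boxes $D_m(y_j)$ are disjoint subsets of $D_L$, so one of them satisfies
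\[
\|\nabla f\|_{r,E_m(y_j)}\le J^{-1/r}\|\nabla f\|_{r,E_L}.
\]
Lemma \ref{lem:lines}, applied at this $y_j$, yields \eqref{eq:av} with
\[
\delta_n=C\lambda(\ell)^{1/r}\big(J^{-1/r}\sigma(0,m)+\sigma(m,2L)\big).
\]

If $r<d$, then $\lambda(\ell)\le2d$, $\sigma(0,\infty)<\infty$ and $\sigma(m,\infty)\to0$, so $\delta_n\to0$. If $r=d$, then $\lambda(\ell)^{1/d}\le C(\log\ell)^{-1/q}$ by Theorem \ref{thm:order}, while $\sigma(0,m)^q\le1+\log\ell$ and
\[
\sigma(m,2L)^q\le\log(2L/m)=\log(L/\ell)+O(\log\log\ell)=o(\log\ell).
\]
Again $\delta_n\to0$.

Finally, \eqref{eq:av} applied to a minimizer for $\lambda(L)$ gives $\lambda(\ell)\le(1+\delta_n)^r\lambda(L)$. Together with $\lambda(L)\le\lambda(\ell)$, this shows $\lambda(\ell)\sim\lambda(L)$.\qed

\appendix

\section{Proof of Lemma \ref{lem:bulk}}\label{app}

We first recall a classical estimate, going back to Cram\'er for $\rho=1$ and to Nagaev \cite{Nag69} for $\rho<1$. The proof uses Hoeffding's inequality \cite{Hoe63}: if $X_i$ are at most $M$ independent variables with values in $[0,h]$, then $\P(\sum_i(X_i-\E X_i)>u)\le e^{-2u^2/(Mh^2)}$ for $u>0$.

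\begin{lem}\label{lem:sum}
Let $\rho\in(0,1]$ and $b,B,\eta>0$. There is $c=c(\rho,b,B,\eta)>0$ such that, for any $M\ge1$ and any family of at most $M$ independent variables $Y_i\ge0$ with $\E e^{2bY_i^\rho}\le B$,
\[
\P\Big(\sum_i(Y_i-\E Y_i)>2\eta M\Big)\le2e^{-cM^\rho}.
\]
\end{lem}

\begin{proof}
Choose $h_0\ge1$ so that $Bh^2e^{-bh^\rho}\le b\eta^\rho/2$ for all $h\ge h_0$, and set $h=h_0M^{(1-\rho)/2}$. Write $Y_i=X_i+Z_i$ with $X_i=\min(Y_i,h)$. By Hoeffding's inequality,
\[
\P\Big(\sum_i(X_i-\E Y_i)>\eta M\Big)\le e^{-2\eta^2M^\rho/h_0^2}.
\]
Next, $\E e^{bZ_i^\rho}\le1+\E[e^{bY_i^\rho};Y_i>h]\le1+Be^{-bh^\rho}$. Using $(\sum Z_i)^\rho\le\sum Z_i^\rho$, Markov's inequality and $M\le h^2M^\rho$, we get
\[
\P\Big(\sum_iZ_i>\eta M\Big)\le\exp\big(-b(\eta M)^\rho+MBe^{-bh^\rho}\big)\le e^{-b(\eta M)^\rho/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:bulk}]
By \eqref{eq:lln}, we can fix an integer $K$ with $K|x_1|\ge1$ and
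\[
\E\T(0,Kx)+2d\,\E\tau_e<(\mu+\e/2)K .
\]
Let $S=D_2(\lf Kx\rf)$. Then $\E\T(0,w)<(\mu+\e/2)K$ for all $w\in S$. As $R\to\infty$, $\T_{D_R}(0,w)$ decreases to $\T(0,w)$. By dominated convergence, we can fix $R$ with $S\subset D_R$ and
\begin{equation}\label{eq:block}
\E\T_{D_R}(0,w)\le(\mu+\e/2)K\qquad\text{for all }w\in S.
\end{equation}

Let $N=\lf n/K\rf$ and $z_k=\lf knx/N\rf$ for $0\le k\le N$, so that $z_0=0$ and $z_N=z$. Since $n/N\to K$, all the increments $z_{k+1}-z_k$ belong to $S$ when $n$ is large. For $v\in F_L$ and $0\le k<N$, put
\[
Y_{v,k}=\T_{D_R(v+z_k)}(v+z_k,v+z_{k+1}).
\]
There are $M=N|F_L|\ge nL^{d-1}/(2K)$ of these variables. Each is at most the sum of the weights along a fixed path of at most $dR$ edges. By \eqref{eq:tail} and subadditivity of $t\mapsto t^\rho$, they satisfy $\E e^{2bY_{v,k}^\rho}\le B$ with $b=\alpha/4$ and a constant $B$.

The triangle inequality gives $|F_L|\,W\le\sum_{v,k}Y_{v,k}$. In view of \eqref{eq:block} and $NK\le n$, the event $W>(\mu+\e)n$ implies
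\begin{equation}\label{eq:excess}
\sum_{v,k}(Y_{v,k}-\E Y_{v,k})>\e n|F_L|/2\ge\e M/2 .
\end{equation}

Because $n|x_1|/N\ge1$, the first coordinates of the $z_k$ are distinct, and hence so are the centers $v+z_k$. Sort the pairs $(v,k)$ into $(2R+1)^d$ classes according to the coordinates of $v+z_k$ modulo $2R+1$. Within a class, the boxes $D_R(v+z_k)$ are disjoint and the $Y_{v,k}$ are independent. If \eqref{eq:excess} holds, then some class contributes more than $2\eta M$ to the sum, where $\eta=\e(2R+1)^{-d}/4$. Lemma \ref{lem:sum} and a union bound over the classes finish the proof.
\end{proof}

\end{document}
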